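# Brane Surgery with Back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern–Simons terms of supergravity determine which branes are allowed by charge conservation to end on which. It is shown here which of these boundaries are realized by fully localized, asymptotically flat BPS solutions of the nonlinear field equations. When the host is a D=10 five-brane or six-brane, a solution exists for any number and arrangement of endpoints. When it is a D3-, D4- or M5-brane, there is no solution with the transverse rotational symmetry of the source.

## 1. Introduction

A charged brane can have a boundary only if its charge has somewhere to go. Townsend [1] showed that the Chern–Simons terms of D=10 and D=11 supergravity allow the charge to pass into a second brane, which I shall call the host, and he read off from them a list of sixteen brane-boundary rules (see also [2,3]). These rules are necessary conditions. They leave open whether the field equations have a solution in which the brane really ends.

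On the host's worldvolume the boundary appears as a spike [4]. Let $z$ be the direction in which the open brane leaves the host. Let $u\in\mathbb R^m$ be the host directions transverse to the boundary, and $v\in\mathbb R^d$ the directions transverse to both branes. The host then lies at $v=0$, $z=f(u)$, where $f$ is harmonic with a pole for each endpoint. It is asymptotically planar only if $m\ge3$, and spacetime can be asymptotically flat only if $d\ge2$. Twelve of the sixteen rules meet both conditions:

| $(m,d)$ | IIB | IIA | M |
|---|---|---|---|
| (3,5) | F1 or D1 on D3 | | |
| (3,4) | | D2 on D4 | |
| (4,4) | | F1 on D4 | M2 on M5 |
| (5,3) | F1 on D5, D1 on NS5 | | |
| (4,3) | | D2 on NS5 | |
| (3,3) | D3 on D5 or NS5 | | |
| (6,2) | | F1 on D6 | |
| (3,2) | | D4 on D6 | |

In each case the 1/4-BPS field equations are known to reduce to one equation for a function $K(x,v)$, where $x=(z,u)$. Write

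$$g=DK=(X,Y,Z)=(K_{zz},\nabla_uK_z,\Delta_uK),\qquad H=Q(g)=XZ-|Y|^2 .$$

The form $Q$ is Lorentzian, and $g>0$ will mean that $g$ is inside the cone $X>0$, $Q>0$. The equation is

$$Q(DK)+\Delta_vK=-\psi(x)\,\delta(v),\qquad DK>0. \tag{1}$$

Rajaraman [5] obtained it for M2 on M5 and for F1 on D$p$. In the latter case $m=p$, $d=8-p$, and the string metric and dilaton are

$$ds^2=X^{1/2}\Big[-\frac{dx_0^2}{H}+\frac XH\Big(dz+\frac{Y\cdot du}{X}\Big)^2+\frac{du^2}{X}+dv^2\Big],\qquad e^{2\Phi}=\frac{X^{(5-p)/2}}{H}.$$

Fuller derivations, with the fluxes, are in [6,7,8], and the other cases follow by reduction and duality. I take this reduction as given.

Flat space is $K_*=z^2/2+u^2/2m-v^2/2d$, for which $DK_*=I=(1,0,1)$. Let $G_k$ be the fundamental solution of $-\Delta$ on $\mathbb R^k$, and put $\tau=G_d(v)$. Adding $\ell(x)\tau$ to $K$, with $D\ell=0$, changes neither the metric nor the field strengths. The physical source is therefore $D\psi$.

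The sources describing branes that end on parallel hosts are

$$\psi=\max_{0\le j\le q}\big[n_jz+c_j-F_j(u)\big],\qquad F_j=\sum_k e_{jk}\,G_m(u-u_k), \tag{2}$$

where $n_0<\dots<n_q$, the sums are finite, $e_{jk}\ge0$, and $\min_je_{jk}=0$ for each $k$. Such a $\psi$ is continuous and has $D\psi\ge0$. The hosts lie on the set $\Gamma$ where the maximum is attained more than once, and $D\psi=0$ elsewhere.

For example, $\psi=\nu\max(z-f,0)$ is a host of charge $\nu$ on the surface $z=f(u)$. The general form (2) also allows branes arriving from both sides and branes suspended between hosts. Omitting the $F_j$ gives the source $\psi_0(z)$ of flat hosts, with charges $\nu_i$ at positions $z_i$, and

$$\psi_0-F\le\psi\le\psi_0,\qquad F=\textstyle\sum_jF_j. \tag{3}$$

By a *localized solution* I mean an $SO(d)$-invariant function $K$ that is smooth and satisfies (1) for $v\ne0$, and for which

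$$K/\tau\to\psi(x)\ \text{ as } v\to0,\qquad DK\to I\ \text{ uniformly in $x$ as } |v|\to\infty. \tag{4}$$

The first condition gives the delta function in (1) its meaning. No symmetry in $u$ is assumed.

Whether such solutions exist has remained unsettled. The explicit solutions are smeared or are near-brane limits [8–11]. Solvability with a source at $v=0$ was assumed in [5]. Lunin [6] argued from perturbation theory that every allowed source has a unique solution, and the difficulty of making this rigorous is noted in [7]. On the other hand, partially smeared solutions [12], and second-order perturbation theory for a different class of intersections [13], suggest that branes delocalize when there are too many transverse dimensions. Reference [14] argued against localized D3/D5 intersections altogether; it predates the reductions [6,8] on which I rely, and I have not traced the disagreement.

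I shall prove the following for the full nonlinear equation.

**Theorem.** *Let $(m,d)$ be any entry of the table, and let $\psi$ be any source (2) that depends on $u$. A localized solution exists if and only if $d\le3$. When $d\le3$ it can be chosen so that:*

*(a) $DK\ge I$, and $DK$ is smooth everywhere off the hosts $\Gamma\times\{0\}$.*

*(b) As $|u|+|v|\to\infty$, $DK$ approaches the flat-host solution $\big(1+\sum_i\nu_iG_{d+1}(z-z_i,v),\,0,\,1\big)$, uniformly outside any fixed distance from the planes $z=z_i$, $v=0$.*

*(c) As $z\to+\infty$, $DK$ approaches the multi-centre solution of the open branes, $\big(1,\,0,\,1+\sum_ke_{qk}G_{m+d}(u-u_k,v)\big)$, locally uniformly away from the points $(u_k,0)$. The same holds as $z\to-\infty$, with charges $e_{0k}$.*

Thus *seven of the twelve rules are realized and five are not*. For a single host, (c) says that the charge of the open brane is the charge of the host times the flux of $\nabla f$ around the endpoint. This is the product formula of [1], now as a property of an exact solution. A unique solution would inherit the $SO(d)$ symmetry of its source, so the theorem also disproves the existence and uniqueness claim of [6] for D3 and M5 hosts.

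I begin with the IIB theory, where both outcomes occur. Standard elliptic estimates (Schauder, $W^{2,p}$ and Krylov–Safonov) are used as given in [15].

## 2. IIB boundaries on 3-branes

Suppose that a localized solution exists with $d\ge4$. Use $t=\tau(v)$ as radial coordinate, so that the host is at $t=\infty$. Then

$$\Delta_vK=c\,t^bK_{tt},\qquad b=\frac{2(d-1)}{d-2}\le3,$$

with $c>0$. Since $H>0$, the function $K$ is concave in $t$, and its limiting slope is $\psi$.

By (4) there is a $t_0$ at which $X\ge1/2$ for all $x$. This is the only use made of asymptotic flatness. For $t\ge t_0$ and $u$ in a bounded set, concavity gives

$$K(x,t)\ge K(x,t_0)+(t-t_0)\psi(x)\ge \tfrac14z^2-Ct(1+|z|),\qquad K(0,u,t)\le Ct. \tag{5}$$

We may therefore exchange $z$ for $w=K_z$, as in [6,7], by defining

$$\tilde K(w,u,t)=\min_z\,(K-wz).$$

This function is concave in $(w,t)$. It is also smooth, *including at the points $u=u_k$*. Differentiation gives

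$$\Delta_u\tilde K=\frac HX,\qquad \tilde K_{ww}=-\frac1X,\qquad \tilde K_{wt}=\frac{K_{zt}}X,\qquad \tilde K_{tt}=K_{tt}-\frac{K_{zt}^2}X ,$$

so (1) becomes

$$\Delta_u\tilde K=c\,t^b\,\big(\tilde K_{ww}\tilde K_{tt}-\tilde K_{wt}^2\big)>0. \tag{6}$$

Choose a closed interval $\Theta$ strictly between two consecutive slopes $n_j$, and a closed interval $\Theta'$ in its interior. For $\theta\in\Theta$ put $\tilde\psi(\theta,u)=\inf_z(\psi-\theta z)$. By (3), this lies between $\tilde\psi_0(\theta)-F$ and $\tilde\psi_0(\theta)$. From (5) we find, for $u\neq u_k$,

$$\max\big(t\tilde\psi-C_0,\,-Ct^2\big)\le\tilde K(\theta t,u,t)\le Ct. \tag{7}$$

Together with (4), this implies $\tilde K(\theta t,u,t)/t\to\tilde\psi$. Hence

$$y(u,t)=\frac1t\int_{\Theta'}\tilde K(\theta t,u,t)\,d\theta\ \longrightarrow\ y_\infty(u)=\int_{\Theta'}\tilde\psi\,d\theta,$$

both pointwise and in $L^1_{\rm loc}$.

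The determinant in (6) is the Jacobian of the gradient map of $\tilde K$ at fixed $u$, and this map is injective. Its integral over a region is therefore the area of the region's image.

Fix $u$ and $T\ge2t_0$. Suppose that, after subtraction of an affine function of $(w,t)$, we have $|\tilde K|\le Mt$ on $\{w/t\in\Theta,\ t\ge T/2\}$. By concavity the gradient is then at most $CM$ on $\{w/t\in\Theta',\ t\ge T\}$. Dividing (6) by $t^b$ and integrating over this region gives

$$\int_T^\infty t^{2-b}\,\Delta_uy\;dt\le CM^2 . \tag{8}$$

By (7) we may take $M=C(1+F(u))$. Let $\eta(u)\ge0$ be a test function for which $\eta F^2$ is integrable. Then

$$\int_T^\infty t^{2-b}\Big(\int y\,\Delta\eta\;d^mu\Big)dt<\infty .$$

The inner integral is non-negative and tends to $\int y_\infty\Delta\eta$. But $\int^\infty t^{2-b}dt$ diverges, so this limit is zero. Since $\Theta'$ was arbitrary, *$\tilde\psi(\theta,\cdot)$ is harmonic wherever $F$ is locally square integrable*.

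For $m=3$ the poles of $F$ are of order $1/|u-u_k|$, which is square integrable. Thus $\tilde\psi(\theta,\cdot)$ is harmonic on all of $\mathbb R^3$. Being bounded above, it is constant. Inverting the Legendre transform shows that $\psi$ is independent of $u$, contrary to assumption. There is no localized solution for a fundamental string or D-string ending on a D3-brane.

Thickening the host in the $z$ direction would not help, since the argument applies to any continuous $\psi$ that is convex in $z$ and obeys (3). The divergent integral responsible is proportional to $\int\tau^2d^dv$ near $v=0$. For $d\le3$ that integral converges, and we shall now see that there is then no other obstruction.

## 3. IIB boundaries on 5-branes

Here $d=3$, and $m\ge3$ is arbitrary. The plan is to solve the equation with a smoothed source and then remove the smoothing. For this we need estimates that do not depend on the smoothing.

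### Local estimates

Consider a smooth solution of

$$Q(DK)+\Delta_vK=R,\qquad g=DK\ge I. \tag{9}$$

The linearized operator is

$$L=2Q(g,D\,\cdot\,)+\Delta_v=Z\partial_z^2-2Y\cdot\nabla_u\partial_z+X\Delta_u+\Delta_v,$$

where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Write $|\nabla f|_L^2$ for the quadratic form with the same coefficients. From $g\ge I$ we have $|\nabla f|_L\ge|\nabla f|$ and $H\ge X+Z-1$. In particular $L/H$ has bounded coefficients.

Let subscripts denote derivatives, with $a,c$ reserved for the $v$ directions. Differentiating (9) twice gives

$$LK_{\alpha\beta}=R_{\alpha\beta}-2Q(g_\alpha,g_\beta),\qquad LH=2\sum_aQ(g_a)+2Q(g,DR). \tag{10}$$

In particular,

$$LX=R_{zz}-2X_zZ_z+2|\nabla_uX|^2,\qquad LZ=\Delta_uR-2\nabla_uX\cdot\nabla_uZ+2|\nabla_uY|^2. \tag{11}$$

For the derivative along any vector $\alpha$, the reversed Schwarz inequality gives

$$Q(g_\alpha)\le H_\alpha^2/4H . \tag{12}$$

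The proof of the first lemma follows the blow-up and Liouville scheme used for twisted elliptic equations in [16,17].

**Lemma 1.** *If $|g|$ and $|DR|$ are at most $\Lambda$ on a ball of radius $2r$, then $|\nabla g|\le C(\Lambda,r)$ on the concentric ball of radius $r$.*

*Proof.* By (10), $Lg$ equals $DR$ plus terms quadratic in $\nabla g$. Given a sequence of counterexamples, pick in each the point that maximizes $|\nabla g|$ times the distance to the boundary of a slightly smaller ball. Rescale so that $|\nabla g|=1$ there. Then $|\nabla g|\le2$ on balls of diverging radius, and $DR\to0$.

By the $W^{2,p}$ and Schauder estimates, a subsequence converges in $C^1_{\rm loc}$ to a smooth, bounded, non-constant $g$ on the whole space. It obeys the same equations for $g$ and $H$ with the $R$ terms absent. We show that this is impossible.

By (10) and (12), $LH\le|\nabla H|^2$. Also $XZ_z=H_z-ZX_z+2Y\cdot\nabla_uX$, so (11) gives

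$$|LX|\le C|\nabla X|\,(|\nabla X|+|\nabla H|).$$

Let $E=e^{-\beta H}$ and $f_\pm=E\pm\lambda X$, with $\lambda\ge1$. We have $\beta E\le1$ and $\lambda|\nabla X|\le|\nabla f_\pm|+\beta E|\nabla H|$. Hence

$$Lf_\pm\ge(\beta^2-\beta-2C\beta)E|\nabla H|^2-3C|\nabla f_\pm||\nabla H|-C|\nabla f_\pm|^2 .$$

For large $\beta$ the right side is at least $-C'|\nabla f_\pm|^2$. So $e^{C'f_\pm}$ are bounded subsolutions of the uniformly elliptic operator $L$.

By the weak Harnack inequality, a bounded entire subsolution is arbitrarily close to its supremum on all but a vanishing fraction of a large ball. There are therefore points at which $f_+$ and $f_-$ are both nearly maximal, and

$$\lambda\,{\rm osc}\,X\le\sup f_++\sup f_-=\sup 2E\le2 .$$

Since $\lambda$ is arbitrary, $X$ is constant. Then $Y_z=\nabla_uX=0$, and (10) gives $LY=0$. By the Liouville theorem for $L$, $Y$ is constant. Finally $LZ=0$ by (11), so $Z$ is constant too. ∎

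The next lemma is the main estimate. The quantity $W$ in its proof extends to several $v$ directions the one obtained by a partial Legendre transform in [16].

**Lemma 2.** *Let $d\le3$ and $R=\kappa^2K+\varrho$, with $0\le\kappa\le1$ and $\|\varrho\|_{C^2}\le1$. If $|K|\le\Lambda$ on a ball of radius $2r\le1$, then $|g|\le C(\Lambda,r)$ on the concentric ball of radius $r$.*

*Proof.* For $\xi$ one of the coordinates $z,u_i$, put

$$B=\nabla_vK_\xi/H,\qquad W_\xi=K_{\xi\xi}+H|B|^2,\qquad N_{ac}=K_{\xi ac}-B_aH_c .$$

The chain rule gives

$$LW_\xi=LK_{\xi\xi}+2B_aLK_{\xi a}-|B|^2LH+2H|\nabla B|_L^2,$$

and the last term is at least $2|N|^2/H$. At a given point, rotate $v$ so that $B$ lies along the first axis. By (10),

$$LW_\xi\ge-2Q(g_\xi+|B|g_1)-2|B|^2\sum_{a\ge2}Q(g_a)+\frac2H|N|^2+\mathcal R,$$

where $\mathcal R=R_{\xi\xi}+2B_aR_{\xi a}-2|B|^2Q(g,DR)$.

Put $T=H_\xi+|B|H_1$. The trace of $N$ is $R_\xi-T$, and its antisymmetric part has squared norm $\frac12|B|^2\sum_{a\ge2}H_a^2$. By (12), the antisymmetric part outweighs the sum over $a\geq2$. What remains is

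$$LW_\xi\ge\frac1H\Big[\frac2d(T-R_\xi)^2-\frac12T^2\Big]+\mathcal R\ \ge\ -2R_\xi^2+\mathcal R, \tag{13}$$

where the last step uses $d\le3$.

Let $W=\sum W_\xi$ and $\Pi=\sum K_\xi^2$, the sums being either over $z$ alone or over all the $u_i$. In both cases $W\ge1$. Since $|Q(g,DR)|\le CH$, we obtain

$$LW\ge-C(W+\Pi),\qquad L\Pi\ge2\sum|\nabla K_\xi|_L^2-C(1+\Pi).$$

Suppose for the moment that

$$\sum|\nabla K_\xi|_L^2\ge c\,HW. \tag{14}$$

On a ball of radius $\rho$ let $M=1+\sup\Pi$, and let $\eta$ be the quadratic function equal to 1 at the centre and 0 on the boundary. Put $\chi(\Pi)=-\frac12\log(2M-\Pi)$, so that $\chi''=2\chi'^2$ and $1/4M\le\chi'\le1/2M$. At the maximum of $\log W+2\log\eta+\chi$, the vanishing of the gradient gives

$$|\nabla\log W|_L^2\le\chi''|\nabla\Pi|_L^2+8|\nabla\log\eta|_L^2 .$$

Applying $L/H$ at this point then gives $cW/M\le C+CM/W+C/(\rho\eta)^2$. It follows that at the centre of the ball

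$$W\le C\rho^{-2}(1+\sup\Pi). \tag{15}$$

Take first $\xi=z$. Then $|\nabla K_z|^2_L=HW$ identically, so (14) holds. As $K$ is bounded and convex in $z$, $K_z$ is bounded in the interior. Thus (15) bounds $X$.

It follows that $Z\le H\le CZ$. For $\xi=u_i$ the left side of (14) is at least $Z^2/m+|\nabla_u\nabla_vK|^2$, so (14) holds again. Moreover, on each slice of constant $z$, equation (9) reads

$$(H/Z)\,\Delta_uK+\Delta_vK=R,$$

which is uniformly elliptic. By the Krylov–Safonov theorem, $K$ is uniformly $C^\alpha$ in $(u,v)$ for some $\alpha\in(0,1)$. The gradient estimate for Poisson's equation on a $u$-ball of radius $l$ then gives $|\nabla_uK|\le C(l^{\alpha-1}+l\sup Z)$.

Let $\bar Z(s)$ be the supremum of $Z$ on the concentric ball of radius $s$. For $r\le s<s+2\rho\le3r/2$ and $l\le\rho$, (15) now gives

$$\bar Z(s)\le C\rho^{-2}\big(l^{2\alpha-2}+l^2\bar Z(s+2\rho)^2\big).$$

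Take $l$ to be a small multiple of $\rho\,\bar Z(s+2\rho)^{-1/2}$ and use Young's inequality. The result is

$$\bar Z(s)\le\tfrac12\bar Z(s+2\rho)+C\rho^{-4/\alpha}.$$

Iterating this, with values of $\rho$ in a geometric sequence of ratio close to 1, bounds $\bar Z(r)$. Finally $|Y|^2\le XZ$. ∎

The third lemma prevents the source from spreading along $v=0$ beyond its prescribed position.

**Lemma 3.** *Let $\varphi$ be smooth for $|x-x_0|\le2r$, $|v|\le1$, with $D\varphi\ge0$ and $-1\le\Delta\varphi+Q(D\varphi)\le0$. Suppose that $\varphi\le\Lambda(1+\tau)$, and that $\varphi\ge-\Lambda$ at $|v|=1$. Then $|\varphi|\le C(\Lambda,r)$ for $|x-x_0|\le r$.*

*Proof.* We have $\Delta_v\varphi\le0$, so $\varphi\ge-\Lambda$.

For the upper bound, let $\gamma(x)$ be the multiple of $(|x-x_0|^2-r^2)_+^4$ that equals $\Lambda$ at $|x-x_0|=2r$. It obeys $|\nabla^2\gamma|\le C\gamma^{1/2}$. Set

$$U=\gamma(x)\big(\tau+|v|^{-1/2}\big)-|v|^{1/2}+C_1 . \tag{16}$$

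For $0<|v|\le v_0$, with $v_0$ small,

$$\Delta U+Q(DU)\le C|v|^{-1}+C\gamma|v|^{-2}-\tfrac14\gamma|v|^{-5/2}-\tfrac34|v|^{-3/2}<-1 .$$

Choose $C_1$ so that $U\ge\varphi$ at $|v|=v_0$ and at $|x-x_0|=2r$. Suppose that $\varphi-U$ has a positive maximum.

The maximum cannot be at $v=0$, because there $U$ is either $+\infty$ or has the cusp $-|v|^{1/2}$, which no smooth function touches from below. At a maximum with $v\ne0$ we would have $\Delta U\ge\Delta\varphi$ and $DU\ge D\varphi\ge0$. This gives $\Delta U+Q(DU)\ge-1$, a contradiction.

So $\varphi\le U$, and $U$ is bounded where $\gamma=0$. ∎

### The smoothed problem

Write $\psi_0=\ell_*(z)+\frac12\sum\nu_i|z-z_i|$, with $\ell_*$ affine. The flat hosts are described by $K_*+\varphi_0$, where

$$\varphi_0=\ell_*\tau+\sum_i\nu_i\,k(z-z_i,v),\qquad 4\pi^2k=\frac z{|v|}\arctan\frac z{|v|}-\log\sqrt{z^2+v^2}. \tag{17}$$

We shall use three properties of $k$, all of which follow directly from this formula:

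1. $-\Delta k=\frac12|z|\delta(v)$ and $k_{zz}=G_{d+1}$.
2. $|k|\le C(1+|\tau|)$ on bounded sets.
3. Away from the origin, $k\mp\frac12z\tau$ is smooth on $\pm z\ge-|v|$, with second derivatives of order $(z^2+v^2)^{(1-d)/2}$.

We also need $\Psi(u,v)=G_{m+d}*(F\delta(v))$, which converges because $m+d>4$. It is a sum of translates of functions homogeneous of degree $4-m-d$. It tends to zero as $|u|+|v|\to\infty$ with $|v|$ bounded below.

Let a subscript $\epsilon$ denote mollification at scale $\epsilon$, by a product of radial mollifiers in $z$, $u$ and $v$. Put $K=K_*+\varphi$ and $\varphi=\varphi_{0\epsilon}+h$. For $\kappa>0$ and $0\le\sigma\le1$, consider

$$\Delta\varphi+Q(D\varphi)=\kappa^2h-S,\qquad S=\big[(1-\sigma)\psi_{0\epsilon}+\sigma\psi_\epsilon\big]\delta_\epsilon(v). \tag{18}$$

This is (9) with $R=\kappa^2h-S$. Thus $DR=\kappa^2(g-I)-J$, where $J=\kappa^2D\varphi_{0\epsilon}+DS\ge0$ is bounded together with all its derivatives.

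We seek an $SO(d)$-invariant $h$, bounded in $C^{2,\alpha}$ on the whole space, with $g\ge\mu I$ for some $\mu>0$. At $\sigma=0$ we have the solution $h=0$. The set of solvable $\sigma$ is open, because $L-\kappa^2$ is invertible from $C^{2,\alpha}$ to $C^\alpha$. To show that it is closed we need bounds independent of $\sigma$.

Any solution has bounded derivatives of all orders by the Schauder estimates. After translating and passing to a limit, we may therefore treat suprema and infima as attained.

*Lower bound on $g$.* For a unit vector $e=(e_0,\mathbf e)\in\mathbb R^{1+m}$, put

$$g(e)=e_0^2X+2e_0\,\mathbf e\cdot Y+|\mathbf e|^2Z .$$

Then $g\ge\mu I$ if and only if $g(e)\ge\mu$ for all $e$. The operator $D_ef=(Df)(e)$ is non-negative at a minimum of $f$.

Let $\mu>0$ be the minimum of $g(e)$ over all points and all $e$. Use $Q(g)=Q(g-\mu I)+\mu(X+Z)-\mu^2$ and apply $D_e$ to (9). At the minimum this gives

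$$D_e\,Q(g-\mu I)+(\mu\Delta_x+\Delta_v)\,g(e)=\kappa^2(\mu-1)-J(e).$$

Both $g(e)$ and $Q(g-\mu I)$ are minimal there, so the left side is non-negative. Hence $\mu\ge1$, that is, $g\ge I$.

*Upper bound on $g$.* By (11), $\kappa^2(X-1)\le|J|$ at the maximum of $X$, and $\kappa^2(Z-1)\le|J|$ at the maximum of $Z$.

*Bounds on $h$.* Subtract from (18) the equation at $\sigma=0$. This gives

$$(\bar L-\kappa^2)h=\sigma(\psi_{0\epsilon}-\psi_\epsilon)\delta_\epsilon\ge0,$$

where $\bar L$ is the linearization about the mean of the two solutions. Also, $Q(D\varphi)\ge0$ and (3) give $(\Delta-\kappa^2)h\le F_\epsilon\delta_\epsilon$. By the maximum principle,

$$-\Psi_\epsilon\le h\le0. \tag{19}$$

Lemma 1 now bounds $\nabla g$. Equation (18) then bounds $(\Delta-\kappa^2)h$ in $C^1$, and hence $h$ in $C^{2,\alpha}$. So the set of solvable $\sigma$ is closed, and (18) has a solution at $\sigma=1$.

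### Removing the smoothing

Let $\epsilon\to0$. Choose $\kappa(\epsilon)\to0$ so fast that $\kappa^2\sup\Psi_\epsilon\to0$, and that $\kappa^2\varphi_{0\epsilon}$ and $\kappa^2\tau_\epsilon$ tend to zero locally with all derivatives.

Near a point with $v\ne0$, the source $S$ vanishes for small $\epsilon$, and (19) bounds $K$.

Near a point $(x_0,0)$ with $x_0\notin\Gamma$, we have $\psi=\ell$ with $D\ell=0$. By the mean value property, $\psi_\epsilon=\ell$ too. The function $\varphi'=\varphi-\ell\tau_\epsilon$ therefore obeys

$$D\varphi'=D\varphi\ge0,\qquad\Delta\varphi'+Q(D\varphi')=\kappa^2h\in[-1,0].$$

By (19), property 2 and $\tau_\epsilon\le\tau$, Lemma 3 applies to $\varphi'$ with $\Lambda$ independent of $\epsilon$. So $K-\ell\tau_\epsilon$ is bounded.

In both cases Lemmas 2 and 1 apply. The $W^{2,p}$ and Schauder estimates for (10) then bound all derivatives of $g$, and $\Delta K=X+Z-H+R$ bounds those of $K$ (or of $K-\ell\tau_\epsilon$).

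A subsequence therefore converges to a solution of (1) on $v\neq0$, for which $K-\ell\tau$ is smooth across $v=0$ off $\Gamma$. This proves (a), and shows that $K/\tau\to\psi$ off $\Gamma$. The same limit holds on $\Gamma$, because $K$ is convex in $z$ and $\Gamma$ meets each line of constant $u$ in finitely many points. The limiting solution has the form

$$K=K_*+\varphi_0+h,\qquad-\Psi\le h\le0 .$$

### Asymptotics

Consider a sequence of points going to infinity as in (b). By property 3, on balls of fixed radius about them, $K_*+\varphi_0$ is bounded up to an affine function and a term $\ell_0\tau$ with $D\ell_0=0$.

If the balls stay away from $v=0$, then $h\to0$ on them. If they approach $v=0$, then eventually $\psi=\psi_0-F_j$ there for a single $j$. In that case Lemma 3 bounds $h+F_j\tau$, and this function tends to zero for $v\neq0$. Either way, Lemmas 2 and 1 give uniform bounds on derivatives, so $Dh\to0$. This proves (b), and with it the second condition in (4).

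For (c), note that $\psi=\psi_0-F_q$ when $z$ is large and $u$ stays away from the $u_k$. By the same estimates, translates of $h$ towards $z=+\infty$ converge along a subsequence to a function $h_\infty$. Moreover $h_\infty+F_q\tau$ is smooth across $v=0$ for $u\ne u_k$.

Now $h_\infty$ is convex and bounded in $z$, so it is independent of $z$. Then $Q(Dh_\infty)=0$, and $h_\infty$ is harmonic for $v\neq0$. Let $\Psi_q=G_{m+d}*(F_q\delta(v))$. The sum $h_\infty+\Psi_q$ is harmonic except at the points $(u_k,0)$, and its modulus is at most $\Psi$.

By the mean value property this sum is $o(G_{m+d})$ at those points and tends to zero at infinity. It therefore vanishes, and

$$Z\to1-\Delta_u\Psi_q=1+\sum_ke_{qk}\,G_{m+d}(u-u_k,v).$$

The limit $z\to-\infty$ is treated in the same way.

This proves the theorem for $d=3$. Taking $m=5$ gives strings ending on D5-branes and D-strings ending on NS5-branes. Taking $m=3$ gives D3-branes ending on either kind of five-brane.

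## 4. IIA boundaries

Two IIA cases have already been covered. A D2-brane ending on a D4-brane has $(m,d)=(3,4)$ and is excluded by section 2. A D2-brane ending on an NS5-brane has $(m,d)=(4,3)$, and section 3 supplies the solution.

For a D6-brane host we have $d=2$ and $\tau=-\frac1{2\pi}\log|v|$. The value $d=3$, as opposed to $d\le3$, entered section 3 only through (16) and (17). We replace (17) by

$$4\pi k=z\,{\rm arcsinh}\frac z{|v|}-\sqrt{z^2+v^2},$$

which again has properties 1–3. We replace (16) by $U=\gamma\tau-|v|^{1/2}+C_1$. For small $|v|$,

$$\Delta U+Q(DU)\le C\tau+C\tau^2-\tfrac14|v|^{-3/2}<-1 .$$

The rest of the proof is unchanged. So there are localized solutions for fundamental strings ($m=6$) and for D4-branes ($m=3$) ending on D6-branes.

The remaining case, a string ending on a D4-brane, obeys the same equation as its eleven-dimensional parent.

## 5. M-brane boundaries

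For a membrane ending on a fivebrane, $m=d=4$ and $b=3$. This case is borderline, because $F^2$ fails to be integrable only by a logarithm. Suppose that a localized solution exists, and keep the notation of section 2.

We know that $\tilde\psi(\theta,\cdot)$ is harmonic away from the $u_k$. Since $0\le\tilde\psi_0-\tilde\psi\le F$, it has the form

$$\tilde\psi=\tilde\psi_0(\theta)-\sum_ka_k(\theta)\,|u-u_k|^{-2},\qquad a_k\ge0 .$$

As $\psi$ depends on $u$, we can choose $k$, $\Theta$ and $\Theta'$ so that $a=\int_{\Theta'}a_k\,d\theta>0$. Put $u_k=0$ and $s=|u|^{-2}$, and work in a ball containing no other pole.

We now use the fact that the hosts are thin. The source (2) is piecewise linear in $z$, so $\tilde\psi$ is affine in $\theta$ on $\Theta$. Hence $t\tilde\psi(w/t,u)$ is linear in $(w,t)$. By (7), the function

$$P=\tilde K-t\,\tilde\psi(w/t,u)+C_0$$

is concave and non-negative on $\{w/t\in\Theta,\ t\ge t_0\}$. Along each ray of fixed $\theta$, it follows that $P$ is non-decreasing and $P/(t-t_0)$ is non-increasing.

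Define

$$\omega(u,t)=\frac1t\int_{\Theta'}P(\theta t,u,t)\,d\theta .$$

For $u\ne0$ we have $\Delta_u\omega=\Delta_uy>0$. By Dini's theorem, $\omega\to0$ locally uniformly in $u\neq0$ as $t\to\infty$. By (7), $\omega\ge as-Ct$.

Fix $0<\varepsilon<a/2$, and let $\Omega$ be the set of $(u,t)$ with $t\ge2t_0$ and $\omega<\varepsilon s$. On $\Omega$ we have $s\le Ct$. Here and below, constants are independent of $\varepsilon$. We shall estimate the integral of $\Delta_u\omega$ over $\Omega$ in two ways.

First fix $u$, and let $(u,T)\in\Omega$. A non-negative concave function on $\Theta$ is bounded by a constant times its mean over $\Theta'$. So $P\le C\varepsilon sT$ at $t=T$. Monotonicity along rays extends this to $P\le C\varepsilon st$ for $t\ge T/2$. We may thus use (8) with $M=C\varepsilon s$. Taking the infimum over such $T$ gives

$$\int \mathbf 1_\Omega\,\Delta_u\omega\,\frac{dt}t\le C\varepsilon^2s^2 . \tag{20}$$

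Next fix $t$. Let $\eta\geq0$ be a cutoff in the ball, equal to 1 near $u=0$. The function $V=(\varepsilon s-\omega)_+$ vanishes near $u=0$, and Kato's inequality gives $\Delta_uV\ge-\mathbf 1_\Omega\Delta_u\omega$. Therefore, as $t\to\infty$,

$$\int\eta\,\mathbf 1_\Omega\,\Delta_u\omega\;d^4u\ \ge\ -\int V\Delta\eta\;d^4u\ \longrightarrow\ -\varepsilon\int s\,\Delta\eta\;d^4u=4\pi^2\varepsilon . \tag{21}$$

Integrate (21) against $dt/t$ from $T$ to $T^2$, and compare with (20). For large $T$,

$$2\pi^2\varepsilon\log T\ \le\ C\varepsilon^2\int_{s\le CT^2}\eta\,s^2\,d^4u\ \le\ C'\varepsilon^2\log T .$$

This is false for small $\varepsilon$. There is therefore no localized solution for M2 on M5, or for F1 on D4, and the proof of the theorem is complete.

The negative half of the theorem concerns classical BPS supergravity with the source (2) and the conditions (4). It does not conflict with the probe spikes of [4], which neglect back-reaction, or with the near-brane geometries of [9,10], which are not asymptotically flat. It shows that an asymptotically flat BPS description of these five boundaries must differ from the probe picture. One possibility is that the second species of brane compatible with the same supersymmetries must appear. Another, available when $m=4$, is that the host spreads in the $z$ direction.

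For the seven boundaries that are realized, I have not proved uniqueness, nor determined the geometry in the limit of approach to the host. For D3-branes on five-branes it would be particularly interesting to recover the $AdS_4$ solutions of [8,10] as a limit of those constructed here.

## References

1. P. K. Townsend, *Brane surgery*, hep-th/9609217.
2. A. Strominger, *Open p-branes*, hep-th/9512059.
3. R. Argurio, F. Englert, L. Houart and P. Windey, *On the opening of branes*, hep-th/9704190.
4. C. G. Callan and J. M. Maldacena, hep-th/9708147; G. W. Gibbons, hep-th/9709027; P. S. Howe, N. D. Lambert and P. C. West, hep-th/9709014.
5. A. Rajaraman, *Supergravity solutions for localised brane intersections*, hep-th/0007241, eqs. (52) and (73).
6. O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396, sections 4 and 5.1.
7. I. Bena, A. Houppe, D. Toulikas and N. P. Warner, *Maze topiary in supergravity*, arXiv:2312.02286, section 2. Their $G_0$ is $-K$.
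8. I. Bena, A. Bourget, R. Dulac, D. Toulikas and N. P. Warner, *Zooming out of $AdS_4\times S^2\times S^2$: the branes behind the CFT's*, arXiv:2603.15731.
9. I. Bena, S. Chakraborty, D. Toulikas and N. P. Warner, *The M2-M5 mohawk*, arXiv:2407.01665.
10. E. D'Hoker, J. Estes and M. Gutperle, arXiv:0705.0022 and arXiv:0705.1004; O. Aharony, L. Berdichevsky, M. Berkooz and I. Shamir, arXiv:1106.1870.
11. A. Hashimoto, hep-th/9812159; D. Youm, hep-th/9902208.
12. D. Marolf and A. W. Peet, *Brane baldness vs. superselection sectors*, hep-th/9903213; A. W. Peet, hep-th/9910098.
13. A. Gomberoff, D. Kastor, D. Marolf and J. Traschen, *Fully localized brane intersections: the plot thickens*, hep-th/9905094.
14. L. Patiño and D. J. Smith, *On the non-existence of totally localised intersections of D3/D5 branes in type IIB SUGRA*, hep-th/0410207.
15. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983), chapters 3, 6 and 9.
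16. J. Streets and M. Warren, *Evans–Krylov estimates for a nonconvex Monge–Ampère equation*, arXiv:1410.2911.
17. T. C. Collins, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations of twisted type*, arXiv:1501.06455.
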